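\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\CI}{\mathcal C^{\infty}}
\newcommand{\maE}{\mathcal E}
\newcommand{\maG}{\mathcal G}
\newcommand{\maH}{\mathcal H}
\newcommand{\maK}{\mathcal K}
\newcommand{\maP}{\mathcal P}
\newcommand{\maW}{\mathcal W}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\pb}{^{\downarrow\downarrow}}
\newcommand{\ML}{M \smallsetminus L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Desingularization by rescaling]{Desingularization of Lie
groupoids by rescaling the arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
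To a Lie groupoid $\maG \tto M$ and an $A(\maG)$-tame submanifold
$L \subset M$, Nistor associated a Lie groupoid $[[\maG:L]]$ over the
blow-up $[M:L]$. He proved that its Lie algebroid is obtained by
multiplying the sections of $A(\maG)$ by the distance to $L$. We give a
short proof. In a chart around the units, we divide the coordinates of
an arrow by the distance from its domain to $L$. The groupoid operations
then extend by Hadamard's lemma, and the Lie algebroid is read off from
the chart. A passage to polar coordinates identifies the result with
$[[\maG:L]]$. Corners and non-Hausdorff spaces of arrows are allowed
throughout.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Analysis near an edge $L \subset M$ usually starts with polar
coordinates. They replace $M$ by the blow-up $[M:L] = (\ML) \sqcup S$,
where $\pi : S \to L$ is the normal sphere bundle. Vector fields lift to
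$[M:L]$ once they are multiplied by the distance $\rho$ to $L$. To have
a pseudodifferential calculus for the rescaled fields, one looks for a
Lie groupoid that integrates them \cite{NWX}.

Nistor \cite{Nistor} constructed such a groupoid $[[\maG:L]] \tto [M:L]$
from any Lie groupoid $\maG \tto M$, possibly with corners, and any
$A(\maG)$-tame submanifold $L$. It is the union of two restrictions,
\begin{equation}\label{eq.pieces}
 [[\maG:L]] \, = \, \maG_{\ML}^{\ML} \ \sqcup \
 \pi\pb \bigl( A(\maG_L^L) \rtimes \RR_+^* \bigr) ,
\end{equation}
to $\ML$ and to $S$. His main theorem \cite[Theorem 3.24]{Nistor}
identifies its Lie algebroid with the Lie algebroid $[[A(\maG):L]]$
whose space of sections is
\[
 \CI([M:L]) \otimes_{\CI(M)} \rho\, \Gamma(A(\maG)) .
\]
We give a simpler proof of this theorem, including the fact that
$[[\maG:L]]$ is a Lie groupoid (Theorem \ref{thm.main}).

The idea is as follows. Near a unit, an arrow $g$ is described by its
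domain $d(g)$ and a vector $w(g) \in \RR^p$ that vanishes when $g$ is a
unit. We take $\xi = w(g)/\rho(d(g))$ as a new coordinate and let the
domain range over $[M:L]$. If $\kappa : [M:L] \to M$ is the blow-down
map, the map back to $\maG$ is
\[
 (x, \xi) \, \longmapsto \, \bigl(\kappa(x), \rho(x)\xi\bigr) .
\]
Its derivative in $\xi$ is multiplication by $\rho$, which gives the Lie
algebroid. Products and inverses of units are units, so their
$w$-coordinates vanish at $\rho = 0$ and can be divided by $\rho$. This
gives the groupoid operations.

The proof in \cite{Nistor} first obtains a normal form for $\maG$ near
$L$ from the integration theorem for Lie algebroid morphisms \cite{MM}.
It then takes an adiabatic groupoid \cite{Connes, NWX}, a semi-direct
product \cite{DS1}, a pull-back and a gluing \cite{GL}, computes the Lie
algebroid at each stage, and compares the outcome with a separate local
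description of $[[A(\maG):L]]$. The work closest to ours is that of
Debord and Skandalis \cite{DS2}, who blow up arbitrary Lie subgroupoids
and need no tameness; Obster \cite{Obster} gives a detailed account of
the projective version and of its Lie algebroid. They apply the
deformation to the normal cone functor, use its compatibility with fiber
products, and divide an open subgroupoid by a free, locally proper
action of $\RR_+^*$. Corners are handled there by restriction from an
ambient groupoid without boundary. Our coordinates can be thought of as
setting their deformation parameter equal to $\rho \circ d$ from the
start. No deformation groupoid or quotient is then needed, and no
intermediate Lie algebroid has to be computed.

The ingredients have precedents. For pair groupoids, our coordinates are
essentially the projective coordinates of the edge calculus
\cite{Mazzeo}. Lemma \ref{lem.lift} is a smooth form of the universal
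property by which dilatations of group schemes inherit a group law; see
\cite{MRR}. Gualtieri and Li \cite{GL} lift groupoid structures to
projective blow-ups over a hypersurface. Madjou \cite{Madjou} uses the
universal property of a blow-up to integrate holomorphic Poisson
surfaces. A product formula of the same shape as \eqref{eq.product}
appears in his paper and, earlier, in \cite{CF}. What we add is the use
of these ideas to obtain a direct proof of Nistor's theorem in its full
generality.

Section \ref{sec.prelim} contains definitions and two facts from
calculus. In Section \ref{sec.rescale} we construct the groupoid and
find its Lie algebroid, for any $L$ with a tubular neighborhood. In
Section \ref{sec.tame} we check that, for tame $L$, it is the groupoid
defined by Nistor. Section \ref{sec.ex} gives two examples. The
anisotropic and asymptotically hyperbolic variants discussed in
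\cite{Nistor} are not considered here. The proofs rely on none of the
papers cited above.

\subsection*{Conventions}
Manifolds may have corners. Spaces of units are Hausdorff and
paracompact, while spaces of arrows need not be Hausdorff. The
differential of $f$ is written $f_*$, and $d$, $r$ always denote domain
and range. References to \cite{Nistor} follow the numbering of the arXiv
version.

\section{Preliminaries on corners and Lie groupoids}\label{sec.prelim}

\subsection{Tame submersions and defining functions}
A manifold is locally modeled on quadrants $[0,\infty)^k \times
\RR^{m-k}$. Let $T^+$ denote the closed cone of inward pointing tangent
vectors. A smooth map $h : Z \to M$ is a \emph{tame submersion} if, at
every point, $h_*$ is onto and $h_*^{-1}(T^+M) = T^+Z$. The submersion
theorem takes the following form (compare \cite[Lemma 1.3]{Nistor}).

\begin{lemma}\label{lem.subm}
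A smooth map $h : Z \to M$ is a tame submersion if and only if, locally
on $Z$, it is a projection $V \times \RR^p \to V$ with $V \subset M$
open.
\end{lemma}

\begin{proof}
Projections are tame. Conversely, in centered charts, $h$ maps a
neighborhood of $0$ in a quadrant $Q' \subset \RR^{m+p}$ to a quadrant
$Q \subset \RR^m$. Extend $h$ smoothly and choose a linear map $w$ such
that $F = (h,w)$ is a diffeomorphism from a neighborhood $W'$ of $0$ in
$\RR^{m+p}$ onto an open cube $W$. The set $C := F(W' \cap Q')$ is
closed in $W$ and lies in the convex set $D := W \cap (Q \times \RR^p)$.
Boundary points are those where $T^+ \neq T$, so $h$ maps boundary
points to boundary points. Hence $C \cap \operatorname{int} D = F(W'
\cap \operatorname{int} Q')$, which is open and non-empty. By
connectedness $C$ contains $\operatorname{int} D$, and so $C = D$.
\end{proof}

Tame submersions are thus stable under composition and under \emph{base
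change}: for any smooth $f : Y \to M$, the fiber product $Y \times_M Z$
is a manifold, locally $f^{-1}(V) \times \RR^p$, and its projection to
$Y$ is a tame submersion. A map into it is smooth when both components
are.

We call a smooth function $t : Z \to [0,\infty)$ a \emph{defining
function} if, near each of its zeros, it is a positive smooth multiple
of a boundary coordinate $x_1 \geq 0$ of some chart. The set $\{t > 0\}$
is then dense. Positive smooth multiples of $t$ and pull-backs of $t$ by
tame submersions are again defining functions. \emph{Hadamard's lemma}
says that a smooth function $f$ vanishing on $\{t = 0\}$ is the product
of $t$ and a unique smooth function. Indeed, locally,
\[
 f(x_1, x') \, = \, x_1 \int_0^1 \partial_1 f(\theta x_1, x')\, d\theta .
\]

\subsection{Lie groupoids and unit charts}
A \emph{Lie groupoid} $\maG \tto M$ is a groupoid whose arrows and units
form manifolds, whose domain map is a tame submersion, and whose
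structural maps are smooth. We regard $M$ as a subset of $\maG$. We
write $\maG_V = d^{-1}(V)$ and $\maG_V^W = d^{-1}(V) \cap r^{-1}(W)$,
and $\maG^{(k)}$ for the manifold of composable $k$-tuples.

The Lie algebroid of $\maG$ is $A = A(\maG) := \ker (d_*)|_M$, with
anchor $r_*$ and the bracket of right invariant vector fields. For a map
$\pi : Y \to L$ and a groupoid $\maH \tto L$, the \emph{pull-back}
$\pi\pb(\maH) \tto Y$ consists of the triples $(y',h,y)$ with $\pi(y') =
r(h)$ and $\pi(y) = d(h)$. Its product is $(y'',h',y')(y',h,y) =
(y'',h'h,y)$.

\begin{definition}
A \emph{unit chart} of $\maG$ is a smooth map $w : O \to \RR^p$, where
$O \subset \maG$ is open and contains $d(O)$, such that $w = 0$ on
$d(O)$ and $(d,w)$ is a diffeomorphism onto an open subset of $M \times
\RR^p$.
\end{definition}

Every unit lies in a unit chart. Indeed, take coordinates $(d,w_0)$ on a
neighborhood $O_0$ of it by Lemma \ref{lem.subm}, and put $O = O_0 \cap
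d^{-1}(O_0 \cap M)$ and $w = w_0 - w_0 \circ d$. The differential $w_*$
trivializes $A$ over $d(O)$.

\subsection{Blow-ups of manifolds and of Lie algebroids}

\begin{notation}\label{not.L}
Let $L \subset M$ be a closed submanifold with a \emph{tubular
neighborhood} $U$. Thus $U$ is an open set identified with the open unit
ball bundle of a Euclidean vector bundle $\pi : N \to L$, with $L$ as
the zero section. Let $S \subset N$ be the unit sphere bundle. The
\emph{blow-up} $[M:L]$ is the Hausdorff manifold obtained by gluing $S
\times [0,1)$ to $\ML$ through $(\omega,t) \mapsto t\omega$, $t > 0$. We
identify $S$ with $S \times \{0\}$ and write $\kappa : [M:L] \to M$ for
the blow-down map.

Fix a function $\rho$ on $M$ that is smooth and positive on $\ML$ and
equals the norm of $N$ near $L$. Its lift to $[M:L]$, also written
$\rho$, is a defining function with zero set $S$. An isometric local
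trivialization of $N$ gives coordinates $(y,z) \in L \times \RR^n$ on
$M$ near $L$, and $(y,\omega,\rho)$ on $[M:L]$ near $S$, with $z =
\rho\,\omega$ and $|\omega| = 1$.
\end{notation}

Since $A$ is a direct summand of a trivial bundle, we have
\[
 \maW \, := \, \CI([M:L]) \otimes_{\CI(M)} \rho\,\Gamma(A)
 \, = \, \rho\, \Gamma(\kappa^* A) .
\]
An element of $\maW$ is determined by its restriction to $\ML$, which is
a section of $A$.

\begin{definition}[\cite{ACN, Nistor}]
The \emph{desingularization} $[[A:L]]$ is the Lie algebroid over $[M:L]$
with module of sections $\maW$ whose bracket and anchor agree over $\ML$
with those of $A$.
\end{definition}

That the bracket and the anchor do extend will be part of Theorem
\ref{thm.K}.

\section{The rescaling construction}\label{sec.rescale}

\subsection{Rescaled arrows and a lifting lemma}\label{ssec.P}
Let $\maG \tto M$ be a Lie groupoid, $X$ a Hausdorff manifold, $\kappa :
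X \to M$ a smooth map, and $\rho$ a defining function on $X$ with zero
set $S$. The case to keep in mind is $X = [M:L]$. Put
\[
 \maP \, := \, \bigl\{ (x,g) : x \in X \smallsetminus S,\
 g \in \maG_{\kappa(x)} \bigr\} \ \sqcup \
 \bigl\{ (x,\xi) : x \in S,\ \xi \in A_{\kappa(x)} \bigr\} .
\]
The first part, $\maP^\circ$, is a manifold by base change. Let $d :
\maP \to X$ be the first projection. Define $\beta : \maP \to \maG$ by
$\beta(x,g) = g$ and $\beta(x,\xi) = \kappa(x)$. If $f$ is a smooth,
vector valued function on an open set $O' \subset \maG$ and vanishes on
$O' \cap M$, define $\tilde f$ on $\beta^{-1}(O')$ by
\[
 \tilde f(x,g) \, = \, f(g)/\rho(x), \qquad
 \tilde f(x,\xi) \, = \, f_*(\xi) .
\]

\begin{lemma}\label{lem.charts}
The manifold $\maP^\circ$ and the maps $(d, \tilde w)$, where $w$ runs
through the unit charts of $\maG$, define a manifold structure on
$\maP$. For this structure, $d$ is a tame submersion, and $\beta$ and
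all the functions $\tilde f$ are smooth.
\end{lemma}

\begin{proof}
Let $w : O \to \RR^p$ be a unit chart, and identify $O$ with its image
under $(d,w)$. Then $(d,\tilde w)$ is a bijection from $\beta^{-1}(O)$
onto the open set of those $(x,\xi) \in X \times \RR^p$ for which
$(\kappa(x), \rho(x)\xi) \in O$. In these coordinates,
\begin{equation}\label{eq.beta}
 \beta(x,\xi) \, = \, \bigl( \kappa(x), \rho(x)\xi \bigr) .
\end{equation}
So the chart is compatible with $\maP^\circ$, the map $\beta$ is smooth
in it, and $d$ is a projection. The function $\tilde f$ has an open
domain in this chart and is smooth where $\rho > 0$. Near a point of its
domain where $\rho = 0$, it is smooth because
\[
 \tilde f(x,\xi) \, = \, \int_0^1 \partial_w f
 \bigl( \kappa(x), \theta \rho(x) \xi \bigr)\, \xi \ d\theta .
\]
Taking for $f$ a second unit chart shows that the changes of coordinates
are smooth.
\end{proof}

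\begin{lemma}\label{lem.lift}
Let $\phi : Z \to X$ and $\psi : Z \to \maG$ be smooth maps with $d
\circ \psi = \kappa \circ \phi$. Assume that $\rho \circ \phi$ is a
defining function and that $\psi$ maps its zero set to units. Then there
is exactly one smooth map $F : Z \to \maP$ with $d \circ F = \phi$ and
$\beta \circ F = \psi$.
\end{lemma}

\begin{proof}
Where $\rho \circ \phi > 0$, we must take $F = (\phi,\psi)$. The
remaining points are covered by the open sets $\psi^{-1}(O)$, with $w :
O \to \RR^p$ a unit chart. On any open subset of $\psi^{-1}(O)$, by
\eqref{eq.beta}, the conditions say that $F = (\phi,\xi)$ with
\[
 (\rho \circ \phi)\, \xi \, = \, w \circ \psi .
\]
The right-hand side vanishes where $\rho \circ \phi$ does, so Hadamard's
lemma gives exactly one smooth solution $\xi$. By uniqueness, the local
solutions agree on overlaps.
\end{proof}

\subsection{The rescaled groupoid and its Lie algebroid}
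Now let $X = [M:L]$, as in Notation \ref{not.L}, so that $\maP^\circ =
\maG_{\ML}$. We have to discard the arrows that end on $L$, and their
limits. Let $\nu : A|_L \to N$ be the normal component of the anchor,
for the splitting $TM|_L = TL \oplus N$. Define $\lambda : \maP \to
[0,\infty)$ by
\[
 \lambda(g) = \frac{\rho(r(g))}{\rho(d(g))} \quad (g \in \maG_{\ML}),
 \qquad
 \lambda(\omega,\xi) = |\omega + \nu(\xi)| \quad (\omega \in S),
\]
and put
\[
 \maK \, := \, \{\lambda > 0\} \, = \, \maG_{\ML}^{\ML} \ \sqcup \
 \{ (\omega,\xi) : \omega + \nu(\xi) \neq 0 \} .
\]
Let $r : \maK \to X$ be the range map of $\maG$ on the first part, and
let $r(\omega,\xi) \in S$ be the unit vector in the direction of $\omega
+ \nu(\xi)$. On $\maK$ we then have
\begin{equation}\label{eq.r}
 \kappa \circ r \, = \, r \circ \beta, \qquad
 \rho \circ r \, = \, \lambda \cdot (\rho \circ d) .
\end{equation}

\begin{lemma}\label{lem.range}
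The function $\lambda$ is continuous, so $\maK$ is open in $\maP$. Both
$\lambda$ and $r$ are smooth on $\maK$.
\end{lemma}

\begin{proof}
This is clear on $\maP^\circ$. Near a unit $l \in L$, the function $f :=
z \circ r - z \circ d$ on $\maG$ vanishes on the units, and $f_* = \nu$
on $A|_L$. Hence $v := \omega \circ d + \tilde f$ is smooth near
$\beta^{-1}(l)$, equals $\omega + \nu(\xi)$ over $S$, and satisfies $z
\circ r \circ \beta = (\rho \circ d)\, v$. Therefore $\lambda = |v|$.
Where $v \neq 0$, the range map is given in the coordinates
$(y,\omega,\rho)$ by
\[
 r \, = \, \bigl( y \circ r \circ \beta,\ v/|v|,\
 (\rho \circ d)\, |v| \bigr) . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm.K}
Let $\maG \tto M$ be a Lie groupoid and $L \subset M$ a closed
submanifold with a tubular neighborhood.
\begin{enumerate}[(i)]
\item There is a unique Lie groupoid structure on $d, r : \maK \tto
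 [M:L]$ for which $\beta$ is a morphism. The set $S$ is invariant, and
 the restriction of $\maK$ to $\ML$ is $\maG_{\ML}^{\ML}$.
\item The Lie algebroid $[[A(\maG):L]]$ exists, and $\beta_*$ induces an
 isomorphism $A(\maK) \simeq [[A(\maG):L]]$. It is the only isomorphism
 that is the identity over $\ML$.
\item Over $S$, the product is
\begin{equation}\label{eq.product}
 (\omega',\xi')\,(\omega,\xi) \, = \,
 \bigl( \omega,\ \xi + \lambda(\omega,\xi)\, \xi' \bigr),
 \qquad \omega' = r(\omega,\xi) .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq.r}, $\rho \circ r$ is a defining function on $\maK$,
and $r(k) \in S$ if and only if $d(k) \in S$. In that case $\beta(k)$ is
a unit. By base change, $\maK^{(2)}$ and $\maK^{(3)}$ are manifolds on
which the domain of the last arrow is a tame submersion to $X$. So Lemma
\ref{lem.lift} applies to each row of the table
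\[
\begin{array}{l|c|c|c}
 F & Z & \phi & \psi \\ \hline
 \text{unit } u(x) & X & x & \kappa(x) \\
 \text{inverse } k^{-1} & \maK & r(k) & \beta(k)^{-1} \\
 \text{product } k'k & \maK^{(2)} & d(k) & \beta(k')\beta(k)
\end{array}
\]
It defines three smooth maps into $\maP$, which are the only candidates
for the operations. Over $\ML$ they are the operations of $\maG$. The
identities
\[
 \lambda(u(x)) = 1, \qquad \lambda(k^{-1})\lambda(k) = 1, \qquad
 \lambda(k'k) = \lambda(k')\lambda(k)
\]
thus hold on dense sets, and hence everywhere. So the three maps take
values in $\maK$. Since $X$ is Hausdorff, density also gives $r(u(x)) =
x$, $r(k^{-1}) = d(k)$, and $r(k'k) = r(k')$.

Each of the associativity, unit, and inverse laws equates two smooth
maps from $\maK^{(3)}$ or $\maK$ to $\maP$. The two maps have the same
composition with $\beta$, because the law holds in $\maG$. They also
have the same composition with $d$, namely $r(k)$ for the law $kk^{-1} =
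u(r(k))$ and the domain of the last arrow $k$ for the others. They
coincide by the uniqueness in Lemma \ref{lem.lift}.

(ii) In the charts of Lemma \ref{lem.charts}, the units of $\maK$ are
the points $(x,0)$. By \eqref{eq.beta}, the map $\beta_* : A(\maK) \to
\kappa^*A$ is, in the corresponding trivializations, multiplication by
$\rho$ on $\RR^p$. It therefore maps $\Gamma(A(\maK))$ bijectively onto
$\rho\,\Gamma(\kappa^*A) = \maW$. Over $\ML$, $\beta$ is the inclusion
of an open subgroupoid. So the bracket and anchor that $\maW$ receives
from $A(\maK)$ extend those of $A$. Uniqueness follows from the density
of $\ML$.

(iii) Let $w$ be a unit chart at $l \in L$. Near $(l,l)$, the manifold
$\maG^{(2)}$ has coordinates $d(g)$, $w(g)$, $w(g')$. The function
$w(g'g) - w(g) - w(g')$ vanishes when $w(g) = 0$ and when $w(g') = 0$,
so it is $O(|w(g)|\,|w(g')|)$. Put $g = \beta(k)$, $g' = \beta(k')$, and
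divide by $\rho(d(k)) > 0$. Near any point of $\maK^{(2)}$ lying over
$l$, we get
\[
 \tilde w(k'k) \, = \, \tilde w(k) + \lambda(k)\, \tilde w(k')
 + O\bigl(\rho(d(k))\bigr) .
\]
Equation \eqref{eq.product} follows by continuity.
\end{proof}

\section{Desingularization along tame submanifolds}\label{sec.tame}

It remains to recognize $\maK$ as the groupoid of \cite{Nistor}.

\subsection{The groupoid near a tame submanifold}

\begin{definition}
The submanifold $L$ is \emph{$A$-tame} if $U$ can be chosen so that
$A|_U$ is isomorphic, over $U$, to the pull-back of a Lie algebroid $B
\to L$. If $a$ is the anchor of $B$, this pull-back is $\{ (b,Y) \in B
\times TU : a(b) = \pi_* Y \}$, with anchor $(b,Y) \mapsto Y$.
\end{definition}

We fix such a $U$. All we use is that $j(Y) := (0,Y)$ lifts the vertical
vectors $Y \in \ker \pi_*$ through the anchor. The definition of
$[[\maG:L]]$ presupposes the following normal form
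\cite[Theorem 3.3]{Nistor}, so we include a proof. Similar arguments can
be found in \cite{BLM} and \cite[Section 2]{DS2}.

\begin{proposition}\label{prop.local}
If $L$ is $A(\maG)$-tame, then $\maH := \maG_L^L$ is a Lie groupoid, and
there is an isomorphism of Lie groupoids $\pi\pb(\maH) \simeq \maG_U^U$
that is the identity on $U$.
\end{proposition}

\begin{proof}
By base change, $d : \maG_L^U \to L$ is a tame submersion. The image of
the anchor contains $\ker \pi_*$, so the locally defined map $z \circ r$
is a submersion on each fiber of $d$. Hence $(d, z \circ r)$ is a tame
submersion to $L \times \RR^n$. Base change to $L \times \{0\}$ shows
that $\maH$ is a submanifold and that $d : \maH \to L$ is a tame
submersion. Thus $\maH$ is a Lie groupoid.

For $m \in U$, consider the radial path $c(\tau) = \tau m$, $0 \le \tau
\le 1$. We lift it to a path $g(\tau)$ in $\maG_{\pi(m)}$ with range
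$c(\tau)$ by solving
\[
 g'(\tau) \, = \, j(c'(\tau)) \cdot g(\tau), \qquad g(0) = \pi(m),
\]
where the dot is right translation. If $m = (y,\zeta)$ in a local
trivialization, this asks for an integral curve of the right invariant
vector field defined by $j(\sum \zeta_i \partial_{z_i})$.

Such curves are unique, since the fibers of $d$ have no corners and are
Hausdorff. (If a sequence $g_i$ in $\maG_x$ has limits $g$ and $h$, then
$r(g) = r(h)$, and the constant sequence $g_i^{-1}g_i = x$ tends to
$g^{-1}h$, so $g = h$.) By compactness, the integral curves starting at
the units $c(\tau)$ all exist for a common time $\epsilon > 0$. Their
right translates prolong $g$ from any $\tau \le 1$ to $\tau + \epsilon$.
So $\sigma(m) := g(1)$ is defined. It is smooth in $m$, because in the
charts of Lemma \ref{lem.subm} we are solving ordinary differential
equations in $\RR^p$ with smooth parameters.

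The arrow $\sigma(m)$ goes from $\pi(m)$ to $m$. Hence $(m',h,m) \mapsto
\sigma(m')\, h\, \sigma(m)^{-1}$ is a smooth morphism $\pi\pb(\maH) \to
\maG_U^U$, with smooth inverse
\[
 g \, \longmapsto \, \bigl( r(g),\ \sigma(r(g))^{-1} g\, \sigma(d(g)),\
 d(g) \bigr) . \qedhere
\]
\end{proof}

From now on we identify $\maG_U^U$ with $\pi\pb(\maH)$ by \emph{any}
isomorphism as in the proposition. This gives a splitting $A|_L =
A(\maH) \oplus N$ in which $\nu$ is the second projection.

\subsection{The glued groupoid and its Lie algebroid}
We recall the construction of \cite[Definition 3.11]{Nistor}. The
adiabatic groupoid
\[
 \maH_{ad} \, = \, \bigl( \maH \times (0,\infty) \bigr) \ \sqcup \
 \bigl( A(\maH) \times \{0\} \bigr) \ \tto \ L \times [0,\infty)
\]
has the product of $\maH$ at each time $t > 0$ and fiberwise addition at
$t = 0$. As a manifold, it is the space $\maP$ of Subsection
\ref{ssec.P} for the groupoid $\maH$, with $X = L \times [0,\infty)$ and
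$\rho = t$. Indeed, the usual parametrization $(b,t) \mapsto
(\exp(tb),t)$ comes from the unit chart given by $\exp^{-1}$ in a local
frame of $A(\maH)$.

The group $\RR_+^*$ acts on $\maH_{ad}$ by $s \cdot (h,t) = (h,t/s)$ and
$s \cdot (b,0) = (sb,0)$. The \emph{edge modification} is $\maE := S
\times_L (\maH_{ad} \rtimes \RR_+^*) \times_L S$. Its element
$(\omega',\gamma,s,\omega)$, with $\gamma \in \maH_{ad}$ at time $t$,
goes from $(\omega,st)$ to $(\omega',t)$, and
\[
 (\omega'',\gamma',s',\omega')\,(\omega',\gamma,s,\omega) \, = \,
 \bigl( \omega'',\ \gamma'\,(s' \cdot \gamma),\ s's,\ \omega \bigr) .
\]

\begin{definition}
The \emph{desingularization} $[[\maG:L]]$ is obtained by gluing the
reduction of $\maE$ to $S \times [0,1)$ to $\maG_{\ML}^{\ML}$, along the
isomorphism of open subgroupoids
\begin{equation}\label{eq.glue}
 (\omega',(h,t),s,\omega) \, \longmapsto \, (t\omega',\ h,\ st\omega)
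 \, \in \, \maG_{U \smallsetminus L}^{U \smallsetminus L},
 \qquad t > 0 .
\end{equation}
\end{definition}

This defines a manifold, which as an abstract groupoid is the disjoint
union \eqref{eq.pieces}. We do not need to know in advance that its
operations are smooth.

\begin{theorem}[Nistor]\label{thm.main}
Let $\maG \tto M$ be a Lie groupoid and $L \subset M$ an $A(\maG)$-tame
submanifold. Then $[[\maG:L]]$ is a Lie groupoid with units $[M:L]$, and
there is a unique isomorphism of Lie algebroids
\[
 A([[\maG:L]]) \, \simeq \, [[A(\maG):L]]
\]
that is the identity over $\ML$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.K}, it suffices to extend the identity of
$\maG_{\ML}^{\ML}$ to a groupoid isomorphism $\Theta : [[\maG:L]] \to
\maK$ over $[M:L]$ that is also a diffeomorphism. Over $S$, put
\[
 \Theta(\omega',(b,0),s,\omega) \, := \, (\omega,\xi), \qquad
 \xi := \bigl( b/s,\ \omega'/s - \omega \bigr) \in A(\maH) \oplus N .
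\]
Then $\omega + \nu(\xi) = \omega'/s$, and each non-zero vector of $N$
can be written in this form in exactly one way. So $\Theta$ is bijective
and preserves domains and ranges, and $\lambda(\omega,\xi) = 1/s$. It
preserves products by \eqref{eq.product}, since
\[
 \Bigl( \frac{b}{s},\ \frac{\omega'}{s} - \omega \Bigr)
 + \frac1s \Bigl( \frac{b'}{s'},\ \frac{\omega''}{s'} - \omega' \Bigr)
 \, = \, \Bigl( \frac{b' + s'b}{s's},\
 \frac{\omega''}{s's} - \omega \Bigr) .
\]

It remains to see that $\Theta$ is a local diffeomorphism at the arrows
over $S$. Near $l \in L$, trivialize $N$ and choose a unit chart $w_0$
of $\maH$. Then
\[
 w(m',h,m) \, := \, \bigl( w_0(h),\ z(m') - z(m) \bigr)
\]
is a unit chart of $\maG$ near $l$. Use the coordinates $(y,t,b) =
(d,\tilde w_0)$ on $\maH_{ad}$, so that $w_0(h) = tb$, and the
coordinates $(y,\omega,\rho;\tilde w)$ on $\maK$. By \eqref{eq.glue} for
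small $t > 0$, and by definition for $t = 0$,
\[
 \Theta \bigl( \omega', (y,t,b), s, \omega \bigr) \, = \,
 \bigl( y,\ \omega,\ st\,;\ b/s,\ \omega'/s - \omega \bigr) .
\]
This is a local diffeomorphism, because $(\omega',s) \mapsto \omega'/s$
is a diffeomorphism from $S^{n-1} \times \RR_+^*$ onto $\RR^n
\smallsetminus \{0\}$.
\end{proof}

Since $\maK$ was defined without Proposition \ref{prop.local}, the proof
also shows that $[[\maG:L]]$ does not depend on the chosen
identification of $\maG_U^U$ with $\pi\pb(\maH)$.

\section{Two examples}\label{sec.ex}

\begin{example}[The edge groupoid]
Let $M = \RR^k \times \RR^n$, $L = \RR^k \times \{0\}$, $\rho = |z|$,
and $\maG = M \times M$. The global unit chart $w(m',m) = m' - m$ gives
the coordinates
\[
 \tilde w \, = \, (\eta,\zeta) \, = \,
 \Bigl( \frac{y' - y}{|z|},\ \frac{z' - z}{|z|} \Bigr) ,
\]
and $\maK$ is the open subset $\{\omega + \zeta \neq 0\}$ of $[M:L]
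\times \RR^{k+n}$. In these coordinates, \eqref{eq.product} holds on all
of $\maK$, with $\lambda = |\omega + \zeta|$. The Lie algebroid has the
frame $\rho\,\partial_{y_i}$, $\rho\,\partial_{z_j}$. Its sections are
thus generated by $\rho\,\partial_{y_i}$, $\rho\,\partial_\rho$, and the
vector fields on the sphere. These are the edge vector fields of
\cite{Mazzeo}.
\end{example}

\begin{example}[A submanifold that is not tame]
Let $\maH \tto L$ be a Lie groupoid, and let $\maG = \maH \times \RR
\tto L \times \RR$ be the constant family. Along $L \times \{0\}$ we
have $\nu = 0$, so this submanifold is not tame, but Theorem
\ref{thm.K} still applies. With $\rho = |t|$ we get $\lambda = 1$, and
$\maK = \maP$ consists of two copies of $\maH_{ad}$. So the theorem also
gives the smoothness of the adiabatic groupoid and its Lie algebroid.
\end{example}

\end{document}
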